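\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Cy}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Effective Boundary Conditions for Transport in Periodic Media]
{Effective Boundary Conditions for Nonlinear Convection-Dominated Transport in Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for the viscous conservation law
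$\partial_tu+\dv A(x/\eps,u)=\eps\dv(a(x/\eps)\nabla u)$ in a bounded domain of $\R^d$, $d\ge2$. The flux, the diffusion matrix and the data all oscillate on the scale of the viscosity. Homogenization of this equation is known in the whole space, and we determine the effect of a boundary.

We prove strong convergence as $\eps\to0$ in every piecewise $C^2$ Lipschitz domain whose normal is irrational almost everywhere. No convexity or genuine nonlinearity of the flux is needed, nor any convexity or Diophantine condition on the domain. The limit is the unique entropy solution of the homogenized law with a monotone boundary flux, which is computed from a half-space problem.

We also decide when this condition is a Dirichlet condition in the sense of Bardos, le Roux and N\'ed\'elec. An effective Dirichlet datum exists for all periodic data if and only if the derivative of the homogenized normal flux does not take the signs $-,+,-$ in this order. In particular, it can fail to exist for a cubic flux with constant coefficients.
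\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider nonlinear transport through a bounded piece of a periodic medium. If the period is $\eps$ and the P\'eclet number is of order $\eps^{-1}$, then convection and diffusion balance inside each cell, while only convection survives on the macroscale. The parabolic model is thus replaced by a first-order conservation law. Such a law cannot take arbitrary boundary values, and its solution is not determined until one knows what the boundary layer does to the prescribed data.

The model treated here is
\begin{equation}\label{eq-intro}
\partial_tu^\eps+\dv A\big(\tfrac x\eps,u^\eps\big)=\eps\dv\big(a(\tfrac x\eps)\nabla u^\eps\big)\quad\text{in }\Omega,
\qquad u^\eps=g\big(t,x,\tfrac x\eps\big)\quad\text{on }\partial\Omega .
\end{equation}
For $\Omega=\R^d$ and $a=\mathrm{Id}$ it was homogenized by Dalibard \cite{Dal06,Dal07}. A boundary raises two questions. Do the solutions still converge? If so, does the limit solve a Dirichlet problem with some effective datum, in the sense of Bardos, le Roux and N\'ed\'elec (BLN) \cite{BLN}? To our knowledge both questions have been open for $d\ge2$, the first one even for convex fluxes and non-oscillating $g$.

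The difficulty lies in the boundary layer. It has amplitude of order one and solves a nonlinear elliptic equation in a half-space. This equation is only quasi-periodic along the boundary, and its drift may point inward, outward or along the boundary, depending on the unknown itself. Its bounded solutions are in general not unique. Moreover, no uniform $BV$ estimate for \eqref{eq-intro} is available.

Our first result, Theorem~\ref{Th-main}, answers the first question. If the normal to $\partial\Omega$ is irrational almost everywhere, then $u^\eps-v(x/\eps,p(t,x))\to0$ strongly. Here $v(\cdot,p)$ is the periodic steady state with mean $p$, and $p(t,x)$ is the unique entropy solution of the homogenized problem \eqref{homo}. The boundary condition in \eqref{homo} prescribes the outward flux as a nondecreasing Lipschitz function $G$ of the state. This function is constructed in Theorem~\ref{Th-G}, and the homogenized problem is shown to be well posed in Theorem~\ref{Th-wp}.

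Our second result, Theorem~\ref{Th-BLN}, answers the second question by a sharp criterion. Let $f$ be the homogenized flux in the direction of the outward normal. An effective Dirichlet datum exists for all periodic data exactly when $f'$ does not take the signs $-,+,-$ in this order. This covers monotone, convex and concave $f$. For all other $f$ there are smooth data for which the limit is not described by any Dirichlet datum.

The proofs do not classify the boundary layers. Instead, we ask how small the residual of a layer with a prescribed tail can be made in $L^1$, and we measure the positive and negative parts of the residual separately. The main step, Proposition~\ref{Prop-key}, shows that one of the two parts can always be made arbitrarily small. The other part is then the difference between $f$ and $G$. This step combines an entropy estimate with an $L^1$ bound for the derivative of a damped layer with respect to the position of the boundary.

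\medskip

Let us place these results in the literature. The use of the periodic steady states in place of Kruzhkov's constants is due to Dalibard, who treated well-prepared data in \cite{Dal06} and initial layers in \cite{Dal07}. Standing shocks for periodic fluxes were constructed in \cite{DK}. For linear equations with large drift, layers in periodic half-cylinders were analyzed in \cite{PP}, and the homogeneous Dirichlet problem in \cite{APP}.

For elliptic equations, the homogenization of oscillating Dirichlet data is a problem going back to \cite{BLP}. It was solved for linear systems in convex domains by G\'erard-Varet and Masmoudi \cite{GVM}, with nearly optimal rates in \cite{AKMP}, and for fully nonlinear equations by Feldman \cite{Fel}. Nonlinear divergence-form layers are studied in \cite{FZ}. In these works the layer has a single tail, and the limit condition is again of Dirichlet type. We use the lifting of the half-space to a cylinder over the torus from \cite{GVM}, and test functions with correctors in the spirit of \cite{Evans}.

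Boundary conditions given by monotone graphs were developed for conservation laws by Andreianov and Sbihi \cite{AS}, and our limit problem belongs to their class. We need uniqueness for measure-valued solutions \cite{DiP}, which have no strong traces, so we include a proof. It uses the projection of the boundary graph from \cite{AS}, one-sided doubling of variables as in \cite{Sze,Vov}, and the idea from \cite{AKR} of comparing a measure-valued solution with a better one. Effective junction conditions produced by homogenization on one-dimensional networks appear in \cite{GIM,CFM}.

The second question is also familiar for driven lattice gases, where phase diagrams are predicted from effective reservoir densities \cite{PS}. Bahadoran \cite{Bah} derived the BLN condition for attractive systems with suitably adapted reservoirs. He also records the conjecture that a general boundary acts only through an effective density; see \cite{DME} for non-rigorous work on general couplings. Theorem~\ref{Th-BLN} settles the corresponding question for \eqref{eq-intro}. We make no claim about particle systems.

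\medskip

Section~\ref{Sec-2} states the problem and the assumptions. Section~\ref{Sec-3} analyzes the cell problem and the boundary layer and constructs $G$. Section~\ref{Sec-4} is devoted to the homogenized problem and to the existence of a Dirichlet datum. Convergence is proved in Section~\ref{Sec-5}, and Section~\ref{Sec-6} discusses the results.

\section{Problem statement}\label{Sec-2}

\paragraph*{\bf Domain structure}
Let $d\ge2$ and $\T=\R^d/\Z^d$, and let $\av{\cdot}$ denote the mean over $y\in\T$. A unit vector is called \emph{irrational} if it is not a real multiple of a vector in $\Z^d$. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with outward normal $n(x)$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$.

We write $\xi^\pm=\max(\pm\xi,0)$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.

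\paragraph*{\bf Problem}
We consider
\begin{equation}\label{probl}
\left\{\begin{array}{rcll}
\partial_tu^\eps+\dv\big(A(\tfrac x\eps,u^\eps)-\eps\,a(\tfrac x\eps)\nabla u^\eps\big)&=&0&\text{in }Q,\\[1mm]
u^\eps&=&g(t,x,\tfrac x\eps)&\text{on }\Sigma,\\[1mm]
u^\eps|_{t=0}&=&u_0(x,\tfrac x\eps)&\text{in }\Omega.
\end{array}\right.
\end{equation}

\paragraph*{\bf Assumptions on the data}
\begin{description}
\item[A1] $A\in C^\infty(\T\times\R;\R^d)$ and $\partial_uA$ is bounded. The matrix $a$ is smooth on $\T$, symmetric and positive definite.
\item[A2] The boundary $\partial\Omega$ is of class $C^2$ outside a closed set $Z$ of zero surface measure. The normal $n(x)$ is irrational for almost every $x\in\partial\Omega$.
\item[A3] $g\in C^\infty([0,T]\times\overline\Omega\times\T)$ and $u_0\in C(\overline\Omega\times\T)$. We set $p_0(x)=\av{u_0(x,\cdot)}$.
\end{description}

\begin{remark}\label{rem-A}
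The bound on $\partial_uA$ is not needed if the data lie between two smooth periodic steady states, since $A$ may then be modified for large $|u|$. This is always the case if $\dv_yA=0$. Everything below holds equally for the lattice $N\Z^d$, $N\in\mathbb N$, with normalized means.
\end{remark}

\begin{remark}
Assumption {\bf A2} holds for all strictly convex $C^2$ domains and for polyhedra with irrational normals. The irrationality cannot simply be dropped. For $\Omega=(1,2)^d$, $A=u\,e_1$ and $g=\cos2\pi y_1$, the datum on the inflow face is the constant $\cos(2\pi/\eps)$, which has no limit.
\end{remark}

\subsubsection*{Weak formulation}
Since $A$ is Lipschitz in $u$, problem \eqref{probl} has a unique weak solution with $u^\eps-g(t,x,x/\eps)\in L^2(0,T;H^1_0(\Omega))$ and $\partial_tu^\eps\in L^2(0,T;H^{-1}(\Omega))$. It is smooth in $Q$.

If $z=U-V$, then $A(y,U)-A(y,V)=Bz$ with $|B|\le\sup|\partial_uA|$. The letter $B$ always denotes such a bounded vector field. We shall repeatedly use Kato's inequality in the following form.

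\begin{lemma}\label{Lem-Kato}
Let $z\in L^2(0,T;H^1(\Omega))$ solve $\partial_tz+\dv(Bz-\eps a\nabla z)=r$ with bounded $r$. Let $\varphi\ge0$ be smooth and vanish near $t=T$, and assume $\varphi z^\pm=0$ on $\Sigma$. Then
\begin{equation}\label{Kato}
\int_Q\Big(z^\pm\partial_t\varphi+(Bz^\pm-\eps a\nabla z^\pm)\cdot\nabla\varphi+r^\pm\varphi\Big)+\int_\Omega (z^\pm\varphi)\big|_{t=0}\ \ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For the upper sign, test the equation with $\varphi\min(z^+/\delta,1)$. The terms containing the derivative of the truncation are a nonnegative diffusion term and a term bounded by $C\int_{\{0<z<\delta\}}|\nabla z|$. The latter tends to zero with $\delta$. For the lower sign, replace $z$ by $-z$.
\end{proof}

Our aim is to find the limit of $u^\eps$ as $\eps\to0$, to show that the limit problem is well posed, and to decide when it is a Dirichlet problem.

\section{Asymptotic analysis}\label{Sec-3}

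\subsection{Analysis in the interior}
Substituting $u^\eps\approx v(x/\eps,p(t,x))$ in \eqref{probl}, we obtain at order $\eps^{-1}$ the cell problem
\begin{equation}\label{cell}
\mathcal Lv:=\dv_y\big(A(y,v)-a\nabla_yv\big)=0\quad\text{in }\T,\qquad\av v=p .
\end{equation}
For $a=\mathrm{Id}$ the next lemma is essentially contained in \cite{Dal06,Dal07}.

\begin{lemma}\label{Lem-cell}
For each $p\in\R$, problem \eqref{cell} has a unique solution $v_p=v(\cdot,p)$. The function $v$ is smooth on $\T\times\R$, and $m:=\partial_pv$ lies between two positive constants. If $\partial_\tau U+\mathcal LU=0$ on $\T$ and $U(0)$ is smooth with mean $p$, then $U(\tau)\to v_p$ in $C^1(\T)$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
The difference $z$ of two solutions of the parabolic equation solves $\partial_\tau z+\dv(Bz-a\nabla z)=0$. The fundamental solution of this equation on $\T$ conserves mass. By Aronson's two-sided bounds \cite{Aro}, at time $1$ it lies between constants $c,C>0$ that depend only on $a$ and $\sup|B|$. If $\av z=0$, it follows that
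\[
\|z(1)\|_{L^1}\le(1-c)\|z(0)\|_{L^1},\qquad \|z(1)\|_{L^\infty}\le C\|z(0)\|_{L^1}.
\]
So the time-one map has a unique fixed point $v_p$ of mean $p$, which attracts all solutions of mean $p$ uniformly. The semigroup commutes with this map, so $v_p$ is stationary. Parabolic regularity gives its smoothness and the convergence in $C^1$.

By the same contraction, the linearization of $\mathcal L$ at $v_p$ is injective on functions of mean zero. The Fredholm alternative and the implicit function theorem show that $v$ is smooth in $p$. Finally, $m$ is the stationary solution of mean $1$ of the linearized equation. It is the limit of the solution starting from $1$, so $m\ge0$. The kernel bounds then give $c\le m\le C$.
\end{proof}

We define
\[
J(y,p)=A(y,v_p)-a\nabla_yv_p,\qquad \bar A(p)=\av{J(\cdot,p)}=\av{A(\cdot,v_p)+v_p\dv a}.
\]
Then $\dv_yJ=0$, and $\bar A$ is smooth with $L:=\sup|\bar A'|<\infty$.

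We say that an interval $I=[p_-,p_+]$ \emph{encloses} a function $h$ if $v_{p_-}\le h\le v_{p_+}$. By Lemma~\ref{Lem-cell}, every bounded function is enclosed by some interval.

\subsection{Analysis near the boundary}
Fix a unit vector $n$ and a datum $h\in C^\infty(\T)$, and put $f=\bar A\cdot n$. Near a boundary point with normal $n$ we use the ansatz $\Phi(x/\eps,\operatorname{dist}(x,\partial\Omega)/\eps)$, where $\Phi(y,s)$ is defined on the cylinder $\Cy=\T\times(0,\infty)$. To leading order, $\eps\nabla$ acts on $\Phi$ as
\[
D=\nabla_y-n\,\partial_s ,
\]
and the ansatz leaves the residual $\eps^{-1}R[\Phi]$, where
\[
R[\Phi]=-D\cdot\big(A(y,\Phi)-aD\Phi\big).
\]

\begin{definition}
A \emph{profile} with datum $h$ and tail $k\in\R$ is a function $\Phi\in C^\infty(\overline\Cy)$ such that $\Phi(\cdot,0)=h$ and $\Phi=v_k$ for all large $s$. We set
\begin{equation}\label{def-E}
E^\pm(k)=E^\pm(n,h,k)=\inf\int_\Cy R[\Phi]^\pm\,dy\,ds ,
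\end{equation}
the infimum being taken over all such profiles. The \emph{effective boundary flux} is
\begin{equation}\label{def-G}
G(k)=G(n,h,k)=f(k)-E^+(k)+E^-(k).
\end{equation}
\end{definition}

Every profile has the form
\begin{equation}\label{profile}
\Phi=v_k+\chi(s)(h-v_k)+\psi,\qquad\psi\in C_c^\infty(\T\times[0,\infty)),\quad\psi(\cdot,0)=0.
\end{equation}
For fixed $\psi$, the integral in \eqref{def-E} is continuous in $(n,h,k)$, with the $C^2$ topology for $h$. Hence $E^\pm$ is upper semicontinuous.

We need two elementary facts. First, suppose that $\lambda z+D\cdot(Bz-aDz)=r$ in $\Cy$ with $\lambda\ge0$. The proof of Lemma~\ref{Lem-Kato} gives
\begin{equation}\label{Kato-C}
\lambda\int z^\pm\rho\ \le\ \int(Bz^\pm-aDz^\pm)\cdot D\rho+\int r^\pm\rho
\end{equation}
for every smooth weight $\rho\ge0$ such that $\rho z^\pm=0$ on the boundary, provided that $z$ or $\rho$ decays exponentially and the other is bounded, together with first derivatives. The same inequality holds in a half-space, with $\nabla$ in place of $D$.

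Second, let $z$ be smooth and bounded, let $S\ge0$, and put $\chi_S=\chi(s-S)$. Since $R[v_l]=0$, Leibniz' rule gives
\begin{equation}\label{cut}
\big|R[v_l+\chi_Sz]-\chi_S\,R[v_l+z]\big|\le C\,(|z|+|Dz|)\,\mathbf 1_{\{S<s<S+1\}} ,
\end{equation}
where $C$ depends only on the coefficients and on bounds for $l$ and $z$. Indeed, the second derivatives of $z$ cancel, and $|D\cdot(A(y,v_l+z)-A(y,v_l))|\le C(|z|+|Dz|)$.

\begin{lemma}\label{Lem-diss}
For every unit vector $n$ and all $k<l$,
\begin{equation}\label{diss}
f(k)-f(l)\le E^+(k)+E^-(l).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ and $\Psi$ be profiles with tails $k$ and $l$. Apply \eqref{Kato-C} with the upper sign to $z=\Psi-\Phi$, with $\lambda=0$, $r=R[\Phi]-R[\Psi]$ and $\rho=\chi_S$ for large $S$. On the support of $D\rho=-n\chi_S'$ we have $z=v_l-v_k>0$ and $Bz-aDz=J(y,l)-J(y,k)$. Therefore
\[
0\le f(l)-f(k)+\int_\Cy R[\Phi]^++\int_\Cy R[\Psi]^- .\qedhere
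\]
\end{proof}

\subsubsection{Model problem in $\Cy$}
Nearly optimal profiles will be obtained from the damped problem
\begin{equation}\label{model}
\lambda(w-v_k)+D\cdot\big(A(y,w)-aDw\big)=0\quad\text{in }\Cy,\qquad w(\cdot,0)=h,
\end{equation}
where $0<\lambda\le1$. Let $I=[p_-,p_+]$ enclose $h$ and contain $k$. Constants without a subscript $\lambda$ do not depend on $\lambda$.

\begin{lemma}\label{Lem-model}
Problem \eqref{model} has a solution $w=w_{\lambda,k}\in C^\infty(\overline\Cy)$ enclosed by $I$. It is nondecreasing in $k$ and satisfies
\begin{equation}\label{w-bounds}
|D^jw|\le C_j\quad(j\ge0),\qquad|w-v_k|+|D(w-v_k)|\le C_\lambda e^{-c_\lambda s}.
\end{equation}
Moreover, if $P:\Cy\to I$ is defined by $w=v(y,P)$, then
\begin{equation}\label{two-est}
\int_\Cy|DP|^2\le C,\qquad\lambda\int_\Cy|\partial_sw|\le C .
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} \emph{The half-space problem.} Let $H=\{\zeta\in\R^d:\zeta\cdot n<0\}$. For $\theta\in\R^d$ consider
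\begin{equation}\label{half}
\lambda(W-v_k)+\dv\big(A(\theta+\zeta,W)-a\nabla W\big)=0\quad\text{in }H,\qquad W=h\quad\text{on }\partial H,
\end{equation}
where $v_k$, $a$ and $h$ are evaluated at $\theta+\zeta$. The functions $v_{p_-}$ and $v_{p_+}$ are a subsolution and a supersolution.

Exhaust $H$ by smooth bounded domains that coincide with $H$ in larger and larger balls. In each of them there is a solution between $v_{p_-}$ and $v_{p_+}$ with boundary values $h$, by the method of sub- and supersolutions \cite{AC}. The equation has a smooth linear principal part and grows linearly in $\nabla W$. So local $W^{2,q}$ and Schauder estimates bound all derivatives, up to $\partial H$, independently of $\lambda$, $\theta$ and the domain. In the limit we obtain a solution $W_\theta$ of \eqref{half} with $|\nabla^jW_\theta|\le C_j$.

\smallskip
{\bf 2.} \emph{A weighted estimate.} Let $z$ and $\nabla z$ be bounded, with $\lambda z+\dv(Bz-a\nabla z)=r$ in $H$ and $z=0$ on $\partial H$. Take $\rho=\exp(-\kappa\sqrt{1+|\zeta-\zeta_0|^2})$, so that $|\nabla\rho|+|\nabla^2\rho|\le C\kappa\rho$ for $\kappa\le1$. Integrate the diffusion term in \eqref{Kato-C} by parts once more. There is $c>0$ such that, for $0<\kappa\le c\lambda$,
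\begin{equation}\label{weighted}
\frac\lambda2\int z^\pm\rho\le\int r^\pm\rho .
\end{equation}
The same estimate holds on $\Cy$ with $\rho=e^{-\kappa s}$.

Estimate \eqref{weighted} shows that $W_\theta$ is the only solution of \eqref{half} that is bounded in $C^1$, and that it is nondecreasing in $k$. Next apply it to $W_\theta-v_k-\chi(-\zeta\cdot n)(h-v_k)$. The corresponding $r$ is bounded and supported within distance $1$ of $\partial H$. So the $L^1$ norm of $W_\theta-v_k$ on a unit ball decays exponentially with the distance of the ball from $\partial H$, uniformly in $\theta$. Interpolation with the bounds of Step 1 gives exponential decay in $C^1$.

\smallskip
{\bf 3.} \emph{Lifting.} Let $C_b^{j,\alpha}$ denote the H\"older spaces with uniform norms on $\overline H$. For the linearization of \eqref{half} at $W_\theta$, estimate \eqref{weighted} and local Schauder estimates give
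\[
\|z\|_{C_b^{j+2,\alpha}}\le C_{\lambda,j}\|r\|_{C_b^{j,\alpha}}\qquad\text{if }z|_{\partial H}=0 .
\]
This bound is uniform along the segment joining the linearized operator to $\lambda-\Delta$. By the method of continuity, the linearization is invertible. The implicit function theorem and uniqueness show that $\theta\mapsto W_\theta$ is smooth with values in $C_b^{j+2,\alpha}$, for every $j$.

Uniqueness also shows that $W_\theta$ is $\Z^d$-periodic in $\theta$, and that $W_{\theta+\tau}=W_\theta(\cdot+\tau)$ for $\tau\perp n$. Hence $w(y,s):=W_{y+sn}(-sn)$ is smooth on $\overline\Cy$ and
\[
W_\theta(\zeta)=w(\theta+\zeta,-\zeta\cdot n).
\]
So $w$ solves \eqref{model} and satisfies \eqref{w-bounds}. For fixed $\lambda$, the functions $\partial_sw$ and $D\partial_sw$ are bounded.

\smallskip
{\bf 4.} \emph{The first estimate in \eqref{two-est}.} We have
\begin{equation}\label{flux-P}
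A(y,w)-aDw=J(y,P)-m(y,P)\,aDP .
\end{equation}
Put $\Theta(y,p)=\int_k^p(\xi-k)\,\partial_pJ(y,\xi)\,d\xi$. Since $\dv_yJ=0$, multiplying \eqref{model} by $P-k$ gives
\[
\lambda(w-v_k)(P-k)+m\,aDP\cdot DP+D\cdot\big(\Theta(y,P)-(P-k)\,m\,aDP\big)=0 .
\]
The first term is nonnegative. The vector field under the divergence is bounded independently of $\lambda$, by \eqref{w-bounds}. Integrating over $\T\times(0,S)$ and letting $S\to\infty$ proves the estimate.

\smallskip
{\bf 5.} \emph{The second estimate in \eqref{two-est}.} The coefficients of \eqref{model} do not depend on $s$. Hence $z=\partial_sw$ solves
\[
\lambda z+D\cdot(Bz-aDz)=0,\qquad B=\partial_uA(y,w).
\]
At $s=0$ we have $z=n\cdot(\nabla h-Dw)$. Put $z_0=\chi(s)\,n\cdot(\nabla h-Dw)$. By \eqref{w-bounds}, the functions $z_0$, $Dz_0$, $D^2z_0$ and $DB$ are bounded independently of $\lambda$.

Thus $z-z_0$ vanishes at $s=0$ and solves the same equation with a right-hand side $r$ satisfying $|r|\le C\mathbf 1_{\{s<1\}}$. Apply \eqref{weighted} with $\rho=e^{-\kappa s}$ and let $\kappa\to0$. This gives $\lambda\int_\Cy|z-z_0|\le C$.
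\end{proof}

\subsection{The effective boundary flux}
The irrationality of $n$ enters through the following inequality. For each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{poincare}
\av{|\phi-\av\phi|}\le\delta\,\av{|\nabla\phi|}+C_\delta\,\av{|\nabla\phi-(n\cdot\nabla\phi)n|},\qquad\phi\in C^1(\T).
\end{equation}
Otherwise, the compact embedding of $W^{1,1}(\T)$ into $L^1(\T)$ would produce a nonzero function of mean zero whose derivatives orthogonal to $n$ vanish. Its Fourier coefficients would be supported on $\Z^d\cap\R n=\{0\}$, which is impossible.

\begin{proposition}\label{Prop-key}
Let $n$ be irrational, and let $I$ enclose $h$ and contain $k$. Then there is $l\in I$ with $E^+(l)=E^-(l)=0$ such that
\begin{equation}\label{key}
E^+(k)=\mathbf 1_{\{l>k\}}\big(f(k)-f(l)\big),\qquad E^-(k)=\mathbf 1_{\{l<k\}}\big(f(l)-f(k)\big).
\end{equation}
Moreover, $M^\pm_\lambda:=\lambda\int_\Cy(w_{\lambda,k}-v_k)^\pm$ tends to $E^\pm(k)$ as $\lambda\to0$.
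\end{proposition}

\begin{proof}
{\bf 1.} \emph{At most depths, $w$ is close to a single steady state.} Put
\[
\bar P(s)=\av{P(\cdot,s)},\qquad\gamma(s)=\av{|P-\bar P|+|DP|}.
\]
We have $\nabla_yP=DP+n\,\partial_sw/m$. In particular, $\nabla_yP$ and $DP$ have the same component orthogonal to $n$. So \eqref{poincare} gives
\[
\gamma\le C\delta\av{|\partial_sw|}+C'_\delta\av{|DP|}.
\]
By \eqref{two-est} and the Cauchy--Schwarz inequality,
\[
\lambda\int_0^{1/\lambda}\gamma\,ds\le C\delta+C''_\delta\sqrt\lambda .
\]
As $\delta$ is arbitrary, the left-hand side is at most some $\vartheta_\lambda>0$ with $\vartheta_\lambda\to0$.

For small $\lambda$, the first $\lceil\sqrt{\vartheta_\lambda}/\lambda\rceil$ unit intervals lie in $[0,1/\lambda]$. One of them, say $(s_\lambda,s_\lambda+1)$, satisfies
\[
\lambda s_\lambda\le\sqrt{\vartheta_\lambda},\qquad\int_{s_\lambda}^{s_\lambda+1}\gamma\,ds\le\sqrt{\vartheta_\lambda}.
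\]
From any sequence $\lambda\to0$ extract a subsequence along which $\bar P(s_\lambda)\to l\in I$. Since $\av{DP}=-n\bar P'$, we have $|\bar P'|\le\gamma$. Therefore, along this subsequence,
\begin{equation}\label{layer}
\lambda s_\lambda\to0,\qquad\int_{s_\lambda}^{s_\lambda+1}\av{|P-l|+|DP|}\,ds\to0 .
\end{equation}

\smallskip
{\bf 2.} \emph{The part of $w$ before this depth.} The function $\Psi=v_l+\chi_{s_\lambda}(w-v_l)$ is a profile with tail $l$. We have $R[w]=\lambda(w-v_k)$ and $|w-v_l|+|D(w-v_l)|\le C(|P-l|+|DP|)$. So \eqref{cut} and \eqref{layer} give
\[
\int_\Cy|R[\Psi]|\le C\lambda(s_\lambda+1)+o(1)\to0 .
\]
Thus $E^+(l)=E^-(l)=0$.

\smallskip
{\bf 3.} \emph{The part of $w$ beyond this depth.} Apply \eqref{cut} to the profile $v_k+\chi_S(w-v_k)$ and let $S\to\infty$ at fixed $\lambda$. By the decay in \eqref{w-bounds},
\begin{equation}\label{EM}
E^\pm(k)\le M^\pm_\lambda .
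\end{equation}
Now apply \eqref{Kato-C} to $z=w-v_k$, with $r=0$ and $\rho=1-\chi_{s_\lambda}$. Then $D\rho=n\chi'_{s_\lambda}$, and by \eqref{flux-P},
\[
Bz^+-aDz^+=\mathbf 1_{\{P>k\}}\big(J(y,P)-J(y,k)-m\,aDP\big).
\]
The function $p\mapsto\mathbf 1_{\{p>k\}}(J(y,p)-J(y,k))$ is Lipschitz on $I$. By \eqref{layer}, the right-hand side of \eqref{Kato-C} therefore tends to $-\mathbf 1_{\{l>k\}}(f(l)-f(k))$. The left-hand side differs from $M_\lambda^+$ by at most $C\lambda(s_\lambda+1)$. The lower sign is treated in the same way, and we obtain
\begin{equation}\label{Mlim}
\limsup M_\lambda^+\le\mathbf 1_{\{l>k\}}\big(f(k)-f(l)\big),\qquad
\limsup M_\lambda^-\le\mathbf 1_{\{l<k\}}\big(f(l)-f(k)\big).
\end{equation}

\smallskip
{\bf 4.} By \eqref{EM} and \eqref{Mlim}, the inequalities ``$\le$'' hold in \eqref{key}. The reverse inequalities follow from $E^\pm\ge0$, from \eqref{diss} and from $E^\pm(l)=0$. Consequently $M^\pm_\lambda\to E^\pm(k)$ along the subsequence. The limit does not depend on the subsequence, so the whole family converges.
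\end{proof}

We call $\mathcal K=\{k\in\R:G(k)=f(k)\}$ the set of \emph{admissible states}.

\begin{theorem}\label{Th-G}
Let $n$ be irrational. Then the following assertions hold.
\begin{enumerate}
\item[(a)] $E^\pm=(f-G)^\pm$, and $G$ is the limit of the mean outward flux of the damped layer:
\begin{equation}\label{G-flux}
G(k)=\lim_{\lambda\to0}\,\av{n\cdot(A(\cdot,h)-aDw_{\lambda,k})}\big|_{s=0}.
\end{equation}
\item[(b)] $G$ is nondecreasing and Lipschitz with constant $L$.
\item[(c)] If $f(k)>G(k)$, there is a nearest point $\pi(k)\in\mathcal K$ to the right of $k$. If $f(k)<G(k)$, there is a nearest point $\pi(k)\in\mathcal K$ to the left of $k$. Put $\pi(k)=k$ for $k\in\mathcal K$. In all cases $G$ is constant between $k$ and $\pi(k)$, so that $G(k)=f(\pi(k))$. If $I$ encloses $h$, then $\pi(I)\subset I$.
\item[(d)] The function $(n',h',k')\mapsto G(n',h',k')$ is continuous at $(n,h,k)$. Here $n'$ ranges over all unit vectors, and $h'$ carries the $C^2$ topology.
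\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{key}, at most one of $E^\pm(k)$ is nonzero. So $E^\pm=(f-G)^\pm$. Integrating \eqref{model} over $\Cy$ shows that the mean flux in \eqref{G-flux} equals $f(k)-M_\lambda^++M_\lambda^-$. This proves (a).

If $k<k'$, then $w_{\lambda,k}\le w_{\lambda,k'}$, with equality at $s=0$. Hence $\partial_sw_{\lambda,k}\le\partial_sw_{\lambda,k'}$ there. At $s=0$ we have $Dw=\nabla h-n\,\partial_sw$, so the flux in \eqref{G-flux} increases with $\partial_sw$. Thus $G$ is nondecreasing.

The point $l$ of Proposition~\ref{Prop-key} satisfies $G(k)=f(l)=G(l)$. It lies to the right of $k$ if $f(k)>G(k)$, and to the left if $f(k)<G(k)$. By monotonicity, $G$ is constant between $k$ and $l$.

Let $k<k'$ and $G(k)<G(k')$. There is $k_1\in[k,k']$ with $f(k_1)\le G(k)$: take $k_1=k$ if possible, and $k_1=l$ otherwise. Likewise there is $k_2\in[k,k']$ with $f(k_2)\ge G(k')$. Hence $G(k')-G(k)\le L(k'-k)$, and (b) follows. In particular $\mathcal K$ is closed, which gives (c).

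For (d), recall that $E^\pm$ is upper semicontinuous, and hence continuous wherever it vanishes. If $E^+(k)>0$, then $l>k$. For $(n',h',k')$ near $(n,h,k)$, Lemma~\ref{Lem-diss} gives
\[
E^+(n',h',k')\ge\big(\bar A(k')-\bar A(l)\big)\cdot n'-E^-(n',h',l).
\]
The right-hand side tends to $E^+(n,h,k)$. The argument for $E^-$ is the same.
\end{proof}

\section{The homogenized problem}\label{Sec-4}

For $(t,x)\in\Sigma$ we write
\[
f(x,k)=\bar A(k)\cdot n(x),\qquad G(t,x,k)=G\big(n(x),g(t,x,\cdot),k\big),
\]
and we use $\mathcal K(t,x)$ and $\pi(t,x,k)$ in the same way. The arguments $t,x$ are usually omitted. By {\bf A2}, Theorem~\ref{Th-G} applies at almost every point of $\Sigma$. The function $G$ is measurable in $(t,x)$ and Lipschitz in $k$, so $\pi$ is jointly measurable. We fix an interval $I=[p_-,p_+]$ that encloses $g$ and $u_0$.

The \emph{homogenized problem} is
\begin{equation}\label{homo}
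\left\{\begin{array}{rcll}
\partial_tp+\dv\bar A(p)&=&0&\text{in }Q,\\[1mm]
\bar A(p)\cdot n&=&G(t,x,p)&\text{on }\Sigma,\\[1mm]
p|_{t=0}&=&p_0&\text{in }\Omega .
\end{array}\right.
\end{equation}
Put $q^\pm(p,k)=\pm\mathbf 1_{\{\pm(p-k)>0\}}(\bar A(p)-\bar A(k))$ and $q=q^++q^-$. For a Young measure $\nu$ on $Q$ with bounded support, we write $\nu[\phi]=\int\phi\,d\nu_{t,x}$ and
\[
\mathcal I_k^\pm(\nu,\varphi)=\int_Q\Big(\nu[(\cdot-k)^\pm]\,\partial_t\varphi+\nu[q^\pm(\cdot,k)]\cdot\nabla\varphi\Big).
\]
A \emph{test function} is a nonnegative $\varphi\in C_c^\infty((-\infty,T)\times\R^d)$.

\begin{definition}\label{Def-sol}
A Young measure $\nu$ with bounded support is a \emph{measure-valued solution} of \eqref{homo} if
\begin{equation}\label{entropy}
\mathcal I_k^\pm(\nu,\varphi)+\int_\Omega(p_0-k)^\pm\varphi|_{t=0}+\int_\Sigma\big(f(k)-G(k)\big)^\pm\varphi\ \ge0
\end{equation}
for both signs, all $k\in\R$ and all test functions. A function $p\in L^\infty(Q)$ is an \emph{entropy solution} if $\delta_p$ is a measure-valued solution.
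\end{definition}

\subsection{Well-posedness of the homogenized problem}

\begin{theorem}\label{Th-wp}
Problem \eqref{homo} has an entropy solution $p$ with values in $I$, and $\delta_p$ is its only measure-valued solution.
\end{theorem}

\begin{proof}
{\bf 1.} \emph{Approximation.} For $\eta>0$ consider
\[
\partial_tu+\dv\bar A(u)=\eta\Delta u\ \text{ in }Q,\qquad(\bar A(u)-\eta\nabla u)\cdot n=G(u)\ \text{ on }\Sigma,\qquad u|_{t=0}=p_0 .
\]
The functions $\bar A$ and $G$ are Lipschitz in $u$, and $G(\cdot,\cdot,0)$ is bounded. So Galerkin's method gives a weak solution $u=u_\eta\in L^2(0,T;H^1(\Omega))$. Testing as in Lemma~\ref{Lem-Kato}, we find
\begin{multline}\label{robin}
\mathcal I_k^\pm(\delta_u,\varphi)-\eta\int_Q\nabla(u-k)^\pm\cdot\nabla\varphi+\int_\Omega(p_0-k)^\pm\varphi|_{t=0}\\
\ge\pm\int_\Sigma\mathbf 1_{\{\pm(u-k)>0\}}\big(G(u)-f(k)\big)\varphi .
\end{multline}
As $G$ is nondecreasing, the right-hand side is at least $-\int_\Sigma(f(k)-G(k))^\pm\varphi$.

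By Theorem~\ref{Th-G}(c), $G(p_+)\ge f(p_+)$ and $G(p_-)\le f(p_-)$. Taking $k=p_\pm$ and $\varphi=\varphi(t)$ on $\overline Q$, we see that $u_\eta$ takes values in $I$. Testing the equation with $u_\eta$ then gives $\eta\int_Q|\nabla u_\eta|^2\le C$. Along a sequence $\eta\to0$, the functions $u_\eta$ generate a Young measure $\mu$, and $\mu$ is a measure-valued solution.

\smallskip
{\bf 2.} \emph{A stronger inequality for $\mu$.} For all $\xi,k\in\R$,
\[
\sgn(\xi-k)\big(G(\xi)-f(k)\big)\ge q(\pi(\xi),k)\cdot n .
\]
Indeed, if $k$ lies outside the closed interval between $\xi$ and $\pi(\xi)$, the two sides are equal because $G(\xi)=f(\pi(\xi))$. On this interval, $f-G(\xi)$ has the sign of $\pi(\xi)-\xi$ or vanishes. So there the left-hand side is nonnegative and the right-hand side is nonpositive.

Passing to a subsequence, we may assume that $\pi(t,x,u_\eta)$ generates a Young measure $\sigma$ on $\Sigma$. It is supported in $\mathcal K(t,x)$ almost everywhere.

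We now treat the initial and lateral boundaries together. Write $X=(t,x)$ and $\Gamma=(\{0\}\times\Omega)\cup\Sigma$, and let $\mathbf N$ be the outward normal of $Q$. Put
\[
\mathbf q(\xi,k)=\big(|\xi-k|,\,q(\xi,k)\big)=\mathbf q(k,\xi).
\]
On $\{0\}\times\Omega$ set $\sigma_X=\delta_{p_0(x)}$ and $e(X,k)=|p_0(x)-k|$. On $\Sigma$ set $e(X,k)=|f(k)-G(k)|$. Then
\begin{equation}\label{supp}
\sigma_X[e(X,\cdot)]=0\quad\text{for almost every }X\in\Gamma .
\end{equation}
In the rest of the proof, $\nabla$ is the space-time gradient. Adding the two inequalities \eqref{robin} and letting $\eta\to0$, we obtain
\begin{equation}\label{mu-ineq}
\int_Q\mu[\mathbf q(\cdot,k)]\cdot\nabla\varphi\ge\int_\Gamma\sigma[\mathbf q(\cdot,k)]\cdot\mathbf N\,\varphi .
\end{equation}
Let $\nu$ be any measure-valued solution. By \eqref{entropy},
\begin{equation}\label{nu-ineq}
\int_Q\nu[\mathbf q(\cdot,k)]\cdot\nabla\varphi+\int_\Gamma e(\cdot,k)\,\varphi\ge0 .
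\end{equation}

\smallskip
{\bf 3.} \emph{Doubling of variables.} Since $Q$ is Lipschitz, each point of $\overline Q\cap\{t<T\}$ is the centre of a ball $\mathcal B$ with the following property. There is a smooth probability density $\omega$ with compact support such that $X+\delta\operatorname{supp}\omega\subset Q$ for all $X\in\overline Q\cap2\mathcal B$ and all small $\delta$. Put $\omega_\delta=\delta^{-d-1}\omega(\cdot/\delta)$ and
\[
\nu_X^\delta=\int_Q\omega_\delta(Y-X)\,\nu_Y\,dY .
\]
Let $\varphi$ be a test function supported in $\mathcal B$. Use \eqref{mu-ineq} with the test function $X\mapsto\varphi(X)\,\omega_\delta(Y-X)$, and integrate with respect to $\nu_Y(dk)\,dY$. The term in which the derivative falls on $\omega_\delta$ is
\[
-\int_Q\varphi(X)\int\mu_X(d\xi)\int_Q\nu_Y[\mathbf q(\cdot,\xi)]\cdot\nabla_Y\omega_\delta(Y-X)\,dY\,dX .
\]
It is nonpositive by \eqref{nu-ineq}, because $\omega_\delta(\cdot-X)$ has compact support in $Q$. Hence
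\[
\int_Q(\mu\otimes\nu^\delta)[\mathbf q]\cdot\nabla\varphi\ge\int_\Gamma(\sigma\otimes\nu^\delta)[\mathbf q]\cdot\mathbf N\,\varphi .
\]
Along a sequence $\delta\to0$, the restrictions of $\nu^\delta$ to $\Gamma\cap\mathcal B$ converge weakly to a Young measure $\nu^\Gamma$. Therefore
\begin{equation}\label{doubled}
\int_Q(\mu\otimes\nu)[\mathbf q]\cdot\nabla\varphi\ge\int_\Gamma(\sigma\otimes\nu^\Gamma)[\mathbf q]\cdot\mathbf N\,\varphi .
\end{equation}

\smallskip
{\bf 4.} \emph{The sign of the boundary term.} Put $\theta_\delta(Y)=\int_Q\omega_\delta(Y-X)\,dX$. This function vanishes on $\Gamma\cap\mathcal B$, tends to $1$ in $Q$, and satisfies
\[
\nabla\theta_\delta(Y)=-\int_\Gamma\omega_\delta(Y-X)\,\mathbf N(X)\,dS_X\qquad\text{for }Y\in\mathcal B .
\]
Use \eqref{nu-ineq} with $\phi\,(1-\theta_\delta)$, where $\phi$ is any test function supported in $\mathcal B$, and let $\delta\to0$. This gives
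\[
\nu_X^\Gamma[\mathbf q(\cdot,k)]\cdot\mathbf N(X)\ge-e(X,k)
\]
for almost every $X\in\Gamma\cap\mathcal B$ and all rational $k$. By continuity it holds for all $k$. Integrating with respect to $\sigma_X(dk)$ and using \eqref{supp}, we see that the right-hand side of \eqref{doubled} is nonnegative.

By a partition of unity, $\int_Q(\mu\otimes\nu)[\mathbf q]\cdot\nabla\varphi\ge0$ for every test function. Taking $\varphi$ independent of $x$ on $\overline Q$ and decreasing in $t$, we obtain
\[
\iint|\xi-k|\,\mu_X(d\xi)\,\nu_X(dk)=0\quad\text{for almost every }X\in Q .
\]
So $\mu=\nu=\delta_p$ for some function $p$. Since $\mu$ was constructed independently of $\nu$, and $\nu=\mu$ is allowed, the theorem follows.
\end{proof}

\subsection{Existence and non-existence of a Dirichlet datum}
The BLN condition with datum $c$ says that the trace $k$ satisfies $f(k)=G_c(k)$, where $G_c$ is Godunov's flux \cite{BLN,DL}:
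\[
G_c(k)=\max_{[c,k]}f\quad\text{for }k\ge c,\qquad G_c(k)=\min_{[k,c]}f\quad\text{for }k\le c .
\]
Following \cite{Vov}, we call $p$ a \emph{Dirichlet solution} with datum $c\in L^\infty(\Sigma)$ if $\delta_p$ satisfies \eqref{entropy} with $(f(k)-G(k))^\pm$ replaced by $C(c-k)^\pm$, for some constant $C$.

We say that $f$ has a \emph{zigzag} on $I$ if there are $\xi_1<\xi_2<\xi_3$ in $I$ with
\[
f'(\xi_1)<0,\qquad f'(\xi_2)>0,\qquad f'(\xi_3)<0 .
\]

\begin{theorem}\label{Th-BLN}
Let $n$ be irrational, let $f=\bar A\cdot n$, and let $I=[p_-,p_+]$.
\begin{enumerate}
\item[(a)] Suppose that $f$ has no zigzag on $I$. Then for every smooth $N\Z^d$-periodic $h$ enclosed by $I$, there is $c\in I$ with $G(n,h,\cdot)=G_c$. If $I$ encloses the data and $f(x,\cdot)$ has no zigzag on $I$ for almost every $x\in\partial\Omega$, then the solution of \eqref{homo} is a Dirichlet solution whose datum depends only on $n(x)$ and $g(t,x,\cdot)$.
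\item[(b)] Suppose that $f$ has a zigzag on $I$. Then there are $N\in\mathbb N$, a smooth $N\Z^d$-periodic $h$ enclosed by $I$, and two states $l_1,l_2\in\mathcal K\cap I$ that do not both satisfy the BLN condition for any datum. If $\partial\Omega$ contains a flat open piece with normal $n$ and $g=h$, then the solutions of \eqref{homo} with $p_0\equiv l_1$ and $p_0\equiv l_2$ are not Dirichlet solutions with a common datum $c\in L^\infty(\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1.} Let $h$ be enclosed by $I$. By Theorem~\ref{Th-G}(c), applied to larger intervals, $G\le f$ on $(-\infty,p_-]$ and $G\ge f$ on $[p_+,\infty)$. Call $k_1<k_2$ a \emph{bad pair} if
\[
G(k_1)>f(k_1),\qquad G(k_2)<f(k_2).
\]
A bad pair lies in $I$. The points $l_i=\pi(k_i)\in\mathcal K\cap I$ then satisfy
\begin{equation}\label{pattern}
l_1<k_1<k_2<l_2,\qquad f(k_1)<f(l_1)\le f(l_2)<f(k_2),
\end{equation}
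because $f(l_i)=G(k_i)$ and $G$ is nondecreasing. By the mean value theorem, $f$ has a zigzag on $I$.

\smallskip
{\bf 2.} \emph{Proof of (a).} By Step 1 there is no bad pair. Put
\[
c=\sup\big(\{p_-\}\cup\{k:G(k)<f(k)\}\big)\in I .
\]
Then $G\le f$ to the left of $c$ and $G\ge f$ to the right of $c$. In particular $c\in\mathcal K$.

Let $k>c$. For $\xi\in[c,k]$ we have $G(k)\ge G(\xi)\ge f(\xi)$, so $G(k)\ge G_c(k)$. On the other hand $\pi(k)\in[c,k]$, so $G(k)=f(\pi(k))\le G_c(k)$. The case $k<c$ is symmetric. Thus $G=G_c$.

The supremum defining $c$ may be taken over rational $k$, so $c$ depends measurably on $(t,x)$. Since $(f(k)-G_c(k))^\pm\le L(c-k)^\pm$, the last assertion of (a) follows.

\smallskip
{\bf 3.} \emph{Choice of the data in (b).} Let $[\alpha_1,\alpha_2]\subset(\xi_1,\xi_3)$ be the maximal interval containing $\xi_2$ on which $f'\ge0$. Then $f(\alpha_1)<f(\alpha_2)$. By maximality, there are $c_1<\alpha_1$ and $c_2>\alpha_2$ in $I$ with $f'(c_i)<0$, so close to $\alpha_1$ and $\alpha_2$ that
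\[
\max_{[c_1,\alpha_1]}f<\min_{[\alpha_2,c_2]}f .
\]
The minimum and the maximum of $f$ on $[c_1,c_2]$ are therefore attained at points $k_1\in(c_1,\alpha_1]$ and $k_2\in[\alpha_2,c_2)$. Moreover,
\[
\Delta_1:=f(c_1)-f(k_1)>0,\qquad\Delta_2:=f(k_2)-f(c_2)>0 .
\]
Take a smooth $1$-periodic function $\beta:\R\to[c_1,c_2]$ that equals $c_1$ on one third of a period and $c_2$ on another third. Put
\[
h_N(y)=v\big(y,\beta(y_1/N)\big).
\]

\smallskip
{\bf 4.} We claim that, for every $k$,
\begin{equation}\label{average}
\limsup_{N\to\infty}E^\pm(n,h_N,k)\le\int_0^1E^\pm(n,v_{\beta(z)},k)\,dz .
\end{equation}
Fix the sign and $\delta>0$. By Theorem~\ref{Th-G}(a),(d), the integrand is continuous. So we can divide $\R/\Z$ into finitely many intervals, on each of which a single $\psi$ in \eqref{profile} is optimal up to $\delta$. Join these functions $\psi$ by convex combinations on very short intervals. The residuals stay bounded during the transitions.

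We obtain a smooth $1$-periodic family $\Phi_z$ of profiles with data $v_{\beta(z)}$, all equal to $v_k$ beyond a common depth, such that $\int_0^1\int_\Cy R[\Phi_z]^\pm\,dz$ exceeds the right-hand side of \eqref{average} by at most $2\delta$. The function $\Phi_{y_1/N}(y,s)$ is an $N\Z^d$-periodic profile with datum $h_N$. Its residual equals $R[\Phi_z]|_{z=y_1/N}+O(1/N)$. Averaging over a period and letting $N\to\infty$ proves \eqref{average}.

\smallskip
{\bf 5.} For $\beta\in[c_1,c_2]$, apply Proposition~\ref{Prop-key} with the interval $[c_1,c_2]$. It gives
\[
E^+(n,v_\beta,c_1)\le\Delta_1,\qquad E^-(n,v_\beta,c_2)\le\Delta_2 .
\]
The first quantity vanishes for $\beta=c_1$ and the second for $\beta=c_2$, since $v_{c_i}$ is then a profile without residual. By \eqref{average}, the datum $h=h_N$ with large $N$ satisfies $E^+(c_1)<\Delta_1$ and $E^-(c_2)<\Delta_2$. Lemma~\ref{Lem-diss} now yields
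\[
E^-(k_1)\ge\Delta_1-E^+(c_1)>0,\qquad E^+(k_2)\ge\Delta_2-E^-(c_2)>0 .
\]
So $k_1<k_2$ is a bad pair, and \eqref{pattern} holds.

If $c\ge k_1$, then $G_c(l_1)\le f(k_1)<f(l_1)$. If $c\le k_2$, then $G_c(l_2)\ge f(k_2)>f(l_2)$. Every $c$ satisfies one of these conditions, so $l_1$ and $l_2$ are never both BLN states.

\smallskip
{\bf 6.} Let $B_\varrho(x_0)\cap\partial\Omega$ be flat with normal $n$, where $x_0\in\partial\Omega$, and let $p$ be the solution with $p_0\equiv l_i$. Add the inequalities \eqref{entropy} with $k=l_i$, and use test functions supported in the cone $\{|x-x_0|+Lt<\varrho\}$. The initial and boundary terms vanish. Since $|q(p,l_i)|\le L|p-l_i|$, Kruzhkov's finite-speed argument gives $p=l_i$ in the cone.

Suppose that both solutions were Dirichlet solutions with datum $c$. By the divergence theorem,
\[
q^\pm(l_i,k)\cdot n+C(c-k)^\pm\ge0
\]
almost everywhere on the part of $\Sigma$ inside the cone. For $l_1$, $k=k_1$ and the lower sign, this forces $c<k_1$. For $l_2$, $k=k_2$ and the upper sign, it forces $c>k_2$. This is a contradiction.
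\end{proof}

\begin{remark}
Part (b) applies to $a=\mathrm{Id}$ and $A(u)=(u-u^3/3)\,e$, with a constant vector $e$, $e\cdot n>0$ and $I=[-2,2]$; see Remark~\ref{rem-A}. In this example only the boundary datum oscillates. By Theorem~\ref{Th-G}(d), the bad pair persists for all irrational normals near $n$. So the failure of the BLN condition also occurs on curved boundary pieces of positive measure.
\end{remark}

\section{Asymptotic approximation and convergence}\label{Sec-5}

We first record an equidistribution property. If $F$ is continuous with compact support in $(\partial\Omega\setminus Z)\times\T$, then
\begin{equation}\label{equi}
\int_{\partial\Omega}F\big(x,\tfrac x\eps\big)\,dS\to\int_{\partial\Omega}\av{F(x,\cdot)}\,dS\qquad\text{as }\eps\to0 .
\end{equation}
By density, it suffices to consider $F=\phi(x)e^{2\pi i\xi\cdot y}$ with $\xi\in\Z^d\setminus\{0\}$. By {\bf A2}, the tangential gradient of $x\mapsto\xi\cdot x$ is nonzero almost everywhere on $\partial\Omega$. The coarea formula shows that the image of $\phi\,dS$ under this map is absolutely continuous. So \eqref{equi} follows from the Riemann--Lebesgue lemma.

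\begin{theorem}\label{Th-main}
Assume {\bf A1}--{\bf A3}. Let $u^\eps$ solve \eqref{probl}, and let $p$ be the entropy solution of \eqref{homo}. Then
\begin{equation}\label{conv}
\lim_{\eps\to0}\big\|u^\eps-v\big(\tfrac x\eps,p(t,x)\big)\big\|_{L^r(Q)}=0\qquad\text{for every }r\in[1,\infty).
\end{equation}
\end{theorem}

\begin{proof}
{\bf 1.} \emph{Estimates in the interior.} Lemma~\ref{Lem-Kato}, applied to $u^\eps-v_{p_\pm}(x/\eps)$, shows that $u^\eps=v(x/\eps,p^\eps)$ with $p^\eps$ taking values in $I$. Put
\[
S(y,p)=\int_0^p\xi\,m(y,\xi)\,d\xi,\qquad\Theta(y,p)=\int_0^p\xi\,\partial_pJ(y,\xi)\,d\xi .
\]
As in Step 4 of the proof of Lemma~\ref{Lem-model}, multiplying the equation by $p^\eps$ gives
\[
\partial_tS+\dv\big(\Theta-\eps\,p^\eps m\,a\nabla p^\eps\big)+\eps\,m\,a\nabla p^\eps\cdot\nabla p^\eps=0,
\]
where the coefficients are evaluated at $(x/\eps,p^\eps)$. Testing with the square of a cut-off function of $x$, we obtain
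\[
\eps\int_0^T\!\!\int_{\Omega'}|\nabla p^\eps|^2\le C(\Omega')\qquad\text{for }\Omega'\Subset\Omega .
\]
By Poincar\'e's inequality, $p^\eps$ differs from its averages over the $\eps$-cells by $O(\sqrt\eps)$ in $L^2((0,T)\times\Omega')$.

Let $\nu$ be the Young measure generated by $p^\eps$ along some sequence $\eps\to0$. If $F$ is Lipschitz on $\T\times I$, we may replace $p^\eps$ by its cell averages and then average $F$ over each cell. This gives
\begin{equation}\label{two-scale}
F\big(\tfrac x\eps,p^\eps\big)\rightharpoonup\int\av{F(\cdot,\xi)}\,\nu_{t,x}(d\xi)\qquad\text{weakly-$*$ in }L^\infty(Q).
\end{equation}
We shall prove that $\nu$ satisfies \eqref{entropy}. Fix $k$ and the sign.

\smallskip
{\bf 2.} \emph{Comparison with an approximation.} Let $\varphi$ be a test function. Let $V^\eps$ be uniformly bounded functions, $C^2$ near $\overline Q\cap\operatorname{supp}\varphi$, with two properties on this set: $V^\eps=u^\eps$ on $\Sigma$, and $V^\eps=v_k(x/\eps)$ outside a set of measure $O(\eps)$. Denote the residual by
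\[
r_\eps=-\partial_tV^\eps-\dv\big(A(\tfrac x\eps,V^\eps)-\eps a\nabla V^\eps\big).
\]
Apply \eqref{Kato} to $z=u^\eps-V^\eps$, and integrate the diffusion term by parts. There is no boundary term, so
\[
\int_Q\Big(z^\pm\partial_t\varphi+z^\pm\big(B+(\dv a)(\tfrac x\eps)\big)\cdot\nabla\varphi+\eps z^\pm a:\nabla^2\varphi+r_\eps^\pm\varphi\Big)+\int_\Omega(z^\pm\varphi)\big|_{t=0}\ge0 .
\]
The functions $z^\pm$ and $z^\pm(B+\dv a)$ are uniformly bounded. Where $V^\eps=v_k(x/\eps)$, they are Lipschitz functions of $(x/\eps,p^\eps)$. The means of these functions over $\T$ are $(\cdot-k)^\pm$ and $q^\pm(\cdot,k)$, by the second formula for $\bar A$. So \eqref{two-scale} gives
\begin{equation}\label{compare}
\mathcal I_k^\pm(\nu,\varphi)+\liminf_{\eps\to0}\Big(\int_Qr_\eps^\pm\varphi+\int_\Omega(z^\pm\varphi)\big|_{t=0}\Big)\ge0 .
\end{equation}

\smallskip
{\bf 3.} \emph{The lateral boundary layer.} Suppose that $\varphi$ vanishes near $t=0$ and near $[0,T]\times Z$. Let $\mathsf d(x)=\operatorname{dist}(x,\partial\Omega)$. Near $\Sigma\cap\operatorname{supp}\varphi$, this function is $C^2$ up to the boundary, and we extend the normal by $n=-\nabla\mathsf d$. For $\psi$ as in \eqref{profile}, put
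\[
\Phi_{t,x}(y,s)=v_k(y)+\chi(s)\big(g(t,x,y)-v_k(y)\big)+\psi(y,s),\qquad V^\eps=\Phi_{t,x}\Big(\frac x\eps,\frac{\mathsf d(x)}\eps\Big).
\]
The residual vanishes outside a layer $\{\mathsf d\le C\eps\}$. Inside the layer, the chain rule gives
\[
r_\eps=\frac1\eps\,R[\Phi_{t,x}]\Big(\frac x\eps,\frac{\mathsf d(x)}\eps\Big)+O(1),
\]
where $R$ is formed with the normal $n(x)$.

Use the coordinates $x=x'-\eps s\,n(x')$ with $x'\in\partial\Omega$. Then $dx=\eps(1+O(\eps))\,ds\,dS_{x'}$ and $x/\eps=x'/\eps-s\,n(x')$. Applying \eqref{equi} for fixed $t$ and $s$, and then dominated convergence, we deduce from \eqref{compare} that
\begin{equation}\label{lateral}
\mathcal I_k^\pm(\nu,\varphi)+\int_\Sigma\mathcal E_\psi\,\varphi\ge0,\qquad\mathcal E_\psi(t,x):=\int_\Cy R[\Phi_{t,x}]^\pm .
\end{equation}
Each $\mathcal E_\psi$ is continuous, and $\inf_\psi\mathcal E_\psi=E^\pm(n(x),g(t,x,\cdot),k)$.

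Let $\mathcal E$ be a continuous function that is strictly larger than this infimum on the compact set $\Sigma\cap\operatorname{supp}\varphi$. Cover that set by finitely many open sets, on each of which some $\mathcal E_\psi$ is less than $\mathcal E$. A partition of unity shows that \eqref{lateral} holds with $\mathcal E$ in place of $\mathcal E_\psi$. The infimum is upper semicontinuous, so it is a decreasing limit of such functions $\mathcal E$. By Theorem~\ref{Th-G}(a) and {\bf A2}, it equals $(f(k)-G(k))^\pm$ almost everywhere. This proves \eqref{entropy} for the present class of $\varphi$.

\smallskip
{\bf 4.} \emph{The initial layer.} Suppose that $\varphi$ vanishes near $[0,T]\times\partial\Omega$. Fix $\delta>0$. By a partition of unity in $x$, we may assume that there is $U_0\in C^\infty(\T)$ with mean $k$ such that
\[
\big|u_0(x,y)-U_0(y)-(p_0(x)-k)\big|\le\delta\qquad\text{for }(0,x)\in\operatorname{supp}\varphi,\ y\in\T .
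\]
Indeed, near a point $x_0$ we can take a mollification of $u_0(x_0,\cdot)-p_0(x_0)+k$.

Let $\partial_\tau U+\mathcal LU=0$ with $U(0)=U_0$, and put
\[
\widetilde U=v_k+\chi(\tau-\tau_0)(U-v_k).
\]
The computation that gave \eqref{cut}, together with Lemma~\ref{Lem-cell}, shows that for large $\tau_0$
\[
|\partial_\tau\widetilde U+\mathcal L\widetilde U|\le\delta\,\mathbf 1_{\{\tau_0<\tau<\tau_0+1\}} .
\]
Taking $V^\eps=\widetilde U(t/\eps,x/\eps)$ in \eqref{compare}, we obtain
\[
\mathcal I_k^\pm(\nu,\varphi)+\int_\Omega\big((p_0-k)^\pm+2\delta\big)\varphi|_{t=0}\ge0 .
\]
We sum over the partition of unity and let $\delta\to0$. This proves \eqref{entropy} for this second class of $\varphi$.

\smallskip
{\bf 5.} \emph{Conclusion.} The compact set $Z_*=(\{0\}\times\partial\Omega)\cup([0,T]\times Z)$ has zero $d$-dimensional Hausdorff measure in $\R^{d+1}$. Covering it by small balls, we find smooth functions $0\le\zeta_j\le1$ that vanish near $Z_*$ and satisfy $\zeta_j-1\to0$ in $W^{1,1}(\R^{d+1})$.

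For any test function $\varphi$, the product $\varphi\zeta_j$ is, on $\overline Q$, a sum of test functions from Steps 3 and 4. So it satisfies \eqref{entropy}. The last two terms of \eqref{entropy} can only increase when $\varphi\zeta_j$ is replaced by $\varphi$, and $\mathcal I_k^\pm(\nu,\varphi\zeta_j)\to\mathcal I_k^\pm(\nu,\varphi)$. Hence $\nu$ is a measure-valued solution.

By Theorem~\ref{Th-wp}, $\nu=\delta_p$ for every sequence that generates a Young measure. So the whole family $p^\eps$ converges to $p$ in $L^r(Q)$. Since $v$ is Lipschitz in $p$, this gives \eqref{conv}.
\end{proof}

\section{Conclusions}\label{Sec-6}

\textbf{1.} We have homogenized the Dirichlet problem \eqref{probl} for general periodic fluxes, in curved or polyhedral domains, with ill-prepared initial and boundary data. The boundary layer enters the limit problem only through the monotone function $G$. This function is given by the variational formulas \eqref{def-E}--\eqref{def-G}, or equivalently by the limit \eqref{G-flux}, and it is continuous at irrational normals.

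\smallskip
\textbf{2.} The class of BLN boundary conditions is not stable under homogenization. When the normal flux has a zigzag, an oscillating boundary can admit several inflow states, and the state of the interior decides which one appears. No single effective concentration describes such a boundary. Without a zigzag, one effective concentration always suffices.

\smallskip
\textbf{3.} Theorem~\ref{Th-main} gives no rate of convergence. A rate would require a quantitative form of \eqref{poincare}, which is available for Diophantine normals, and a quantitative form of Theorem~\ref{Th-wp}, which we do not have. Two further problems are not treated here: geometrically rough boundaries, and random media, in which the compactness behind \eqref{poincare} is lost.

\end{document}
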